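\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}[definition]{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Cx}{\mathbf{C}}
\newcommand{\fS}{\mathbf{S}}
\newcommand{\fP}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cPb}{\overline{\mathcal{P}}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\Ts}{\Theta_\star}
\newcommand{\Th}{\hat\Theta}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
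\DeclareMathOperator*{\argmin}{argmin}

\title{A Short Proof of the Optimal Rate\\ in Matrix Logistic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the penalised maximum likelihood estimator that Baldin and Berthet
proposed for link prediction with side information. Their main theorem bounds
its Kullback--Leibler risk over block-sparse and low-rank matrices, for an
arbitrary bounded design. The original proof combines peeling, covering numbers,
Dudley's integral and Bousquet's inequality. We prove the theorem, with explicit
constants, without any of these tools. The argument is self-contained and rests
on a count of monomials, a second moment and the Cauchy--Schwarz inequality.
\end{abstract}

\noindent{\small\textbf{MSC:} Primary 62J02, 62C20; secondary 60E15.\\
\textbf{Keywords:} Link prediction, Logistic regression, Low-rank matrices,
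Model selection.}

\section*{Introduction}

In \emph{link prediction}, part of a network is observed, together with features
of its vertices, and one wants to learn how the features govern the presence of
edges. \citet{BB18} model this by a matrix logistic regression: two vertices
with features $X_i,X_j\in\R^d$ are joined with probability
$\sigma(X_i^\top\Ts X_j)$, where $\sigma$ is the logistic function. The unknown
symmetric matrix $\Ts$ has rank at most $r$ and vanishes outside a $k\times k$
block. Their main statistical result \citep[Theorem~10]{BB18} is that, given $N$
observed couples, a penalised maximum likelihood estimator attains the rate
\[
\frac{kr}{N}+\frac kN\log\Big(\frac{de}{k}\Big)
\]
in Kullback--Leibler risk, without knowledge of $k$ or $r$.

Two features make this theorem delicate. The design is only assumed to be
bounded, with no isometry condition, and the term $kr$ carries no logarithm. One
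must therefore control the noise, at all scales at once, over the image of the
low-rank matrices under an arbitrary linear map. The original proof does so with
empirical process theory, and we know of no other proof in this generality.

We show that linear algebra is enough. Let $\eps$ be the noise vector, and
replace the exponential $e^{\langle\eps,w\rangle}$ by the product
$\prod_a(1+\eps_aw_a)$. The part of degree $t$ of this product is an inner
product between a random vector with uncorrelated coordinates and a vector of
monomials in $w$. In our problem $w$ is a quadratic function of $m=kr$
parameters, so the vector of monomials stays in a fixed subspace of dimension at
most $\binom{m+2t}{m}$, whatever the design. On a subspace, a supremum is
bounded by the Cauchy--Schwarz inequality, as for least squares in a linear
model.

\medskip
\noindent\textbf{Our contribution:} Section~\ref{sec:desc} recalls the model and
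relates the argument to earlier work. The main theorem is stated in
Section~\ref{sec:pen}, and its whole proof is in
Sections~\ref{app:lik}--\ref{app:main} of the appendix. The remaining results
are complements that the main proof does not use. Section~\ref{sec:cor} gives
the consequences for prediction and estimation, and Section~\ref{sec:low}
records the matching lower bound, which follows by the usual method.

\medskip
\noindent\textbf{Notation:} We write $[n]=\{1,\dots,n\}$, and $\fS^d$ for the
real symmetric $d\times d$ matrices. For $\Theta\in\fS^d$, $\|\Theta\|_F$ is the
Frobenius norm, $\|\Theta\|_{1,1}$ is the sum of the absolute values of the
entries, and the \emph{block size} $\|\Theta\|_{0,0}$ is the number of non-zero
rows. For a set $\Omega$ of couples,
$\|B\|_{F,\Omega}^2=\sum_{(i,j)\in\Omega}B_{ij}^2$. The Euclidean norm of a
vector is $\|\cdot\|$. Transposition never involves complex conjugation.

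\section{Problem description}\label{sec:desc}

\subsection{Generative model}

Fix a design $\bX=(X_1,\dots,X_n)\in\R^{d\times n}$ and a set $\Omega$ of $N$
couples of vertices. For $\Theta\in\fS^d$, let $\fP_\Theta$ be the law of
independent variables
\[
Y_{(i,j)}\sim\mathrm{Bernoulli}\big(\sigma(X_i^\top\Theta X_j)\big),
\quad (i,j)\in\Omega,\qquad\text{where }\sigma(x)=\frac1{1+e^{-x}}.
\]
We observe $Y\sim\fP_{\Ts}$, and $\E$ denotes expectation under this law. The
sample space is finite, so no question of measurability arises.

\subsection{Comparison with other approaches}

\textbf{Covering numbers.} \citet[Section~A.3]{BB18} slice the parameter space
by block size, rank and risk. On each slice they apply the entropy integral of
\citet{Dud67} and the concentration inequality of \citet{Bou02}. They need
covering numbers in the semi-norm $\|\bX^\top\Theta\bX\|_{F,\Omega}$, and refer
for this to the argument of \citet[Lemma~3.1]{CP11} for the Frobenius norm.
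Without an isometry condition the two are not comparable, so the transfer is not
immediate. The covering bound of \citet{ZK23} applies to any polynomial image,
but for $m$ parameters it contains a term $m\log N$. Our proof needs no covering
bound.

\textbf{Dimension counting.} Bounding a supremum through high moments and the
dimension of a space of tensors is a known idea. It is used by \citet{Bar02}, in
the netless concentration arguments of \citet[Section~3]{Har13}, and by
\citet{DM26} for the injective norm of random tensors. Harrow's argument was our
starting point. Dimensions of spaces of polynomials on a variety also underlie
the norming sets of \citet{AP23}, from which \citet{ZK25} derive sketching
bounds of order $m\log m$ for polynomial images. What we add is to apply the
count to all degrees at once, in the orthogonal basis of the biased cube
\citep[Chapter~8]{OD14}. This gives directly an exponential moment of the
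likelihood process, with no logarithmic loss.

\textbf{Offset processes and model selection.} Keeping a negative quadratic term
inside the supremum, instead of localising, is the idea of the offset complexity
of \citet{LRS15}. The exponential moment that we bound is a Bernoulli analogue
of the Wills functional \citep{Vit96}. Summing exponential moments over models,
with weights given by the penalty, is classical \citep{BC91}.

\subsection{Parameter space}

For $M>0$ and $1\le r\le k\le d$, let
\[
\cP_{k,r}(M)=\big\{\Theta\in\fS^d:\ \|\Theta\|_{1,1}<M,\ \|\Theta\|_{0,0}\le k,\
\rank\Theta\le r\big\}.
\]
Put $\cP(M)=\cP_{d,d}(M)$, and let $\cPb(M)$ be its closure. We measure
complexity by
\[
\psi(K,R)=KR+K\log(de/K),\qquad
\psi(\Theta)=\psi(\|\Theta\|_{0,0},\rank\Theta),
\]
with $\psi(0,0)=0$. This function is non-decreasing in $R$ and in $K\le d$.
Hence $\psi(\Theta)\le\psi(k,r)$ on $\cP_{k,r}(M)$. Note also that
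$\psi(k,r)\ge2$.

\subsection{Explanatory variables}

The main theorem requires only the following condition, which is Assumption~6 of
\citet{BB18}.

\begin{assumption}\label{ass}
For every $\Theta\in\cP(M)$ and $(i,j)\in\Omega$, we have
$|X_i^\top\Theta X_j|<M$.
\end{assumption}

It holds, for example, when all entries of $\bX$ lie in $[-1,1]$. Their
Theorem~10 imposes this bound on ``a given class''. That class is $\cP(M)$, in
which the estimator ranges and on which their proof uses the bound. The
curvature of the likelihood is described by $\Lm=\sigma'(M)$. Since
$1/\Lm=2+2\cosh M\ge4+M^2\ge4M$, we have
\begin{equation}\label{eq:LM}
\Lm M\le 1/4 .
\end{equation}

The next notion is needed only for the statements in Frobenius norm.

\begin{definition}[Block isometry property]
Let $\Delta_s$ be the least $\Delta\ge0$ such that
\[
N(1-\Delta)\|B\|_F^2\le\|\bX^\top B\bX\|_{F,\Omega}^2\le N(1+\Delta)\|B\|_F^2
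\]
for all $B\in\fS^d$ of block size at most $s$. The design has the block isometry
property of order $s$ if $\Delta_s<1$.
\end{definition}

\section{Matrix Logistic Regression}

With $\xi(x)=\log(1+e^x)$, the log-likelihood is
\[
\ell_Y(\Theta)=\sum_{(i,j)\in\Omega}
\big(Y_{(i,j)}X_i^\top\Theta X_j-\xi(X_i^\top\Theta X_j)\big).
\]

\subsection{Penalised logistic loss}\label{sec:pen}

The estimator of Baldin and Berthet is
\begin{equation}\label{eq:est}
\Th\in\argmin_{\Theta\in\cP(M)}\big\{-\ell_Y(\Theta)+c\,\psi(\Theta)\big\}.
\end{equation}
As $\cP(M)$ is open, this minimum may not be attained. We use only two facts:
$\Th$ lies in $\cPb(M)$, and the criterion is no larger at $\Th$ than at $\Ts$.
Our results thus cover every minimiser in \eqref{eq:est}. They also cover every
minimiser over $\cPb(M)$, and one always exists by lower semicontinuity. The
same convention applies to the other estimators below.

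\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and let $c\ge1/\Lm$. Then for all
$1\le r\le k\le d$,
\begin{equation}\label{eq:main}
\sup_{\Ts\in\cP_{k,r}(M)}\frac1N\,\E\big[\KL(\fP_{\Ts},\fP_{\Th})\big]
\le C_1\frac{kr}{N}+C_1\frac kN\log\Big(\frac{de}{k}\Big),
\qquad C_1=11c .
\end{equation}
Moreover, for every $\Ts\in\cP(M)$ and $x>0$, with probability at least
$1-26e^{-x}$,
\begin{equation}\label{eq:tail}
\KL(\fP_{\Ts},\fP_{\Th})\le4c\,\psi(\Ts)+4x/\Lm .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:const}
Theorem~10 of \citet{BB18} asserts \eqref{eq:main} for $c\ge c_1/\Lm$, $c_1>1$,
with an unspecified constant $C_1>3c$. Theorem~\ref{thm:main} covers every such
$c$. When $c\ge4/\Lm$, the same proof gives $C_1=3c$.
\end{remark}

\subsection{Prediction and estimation}\label{sec:cor}

The prediction bound of \citet[Theorem~16]{BB18} follows at once.

\begin{corollary}\label{cor:pred}
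Under the conditions of Theorem~\ref{thm:main},
\[
\sup_{\Ts\in\cP_{k,r}(M)}\frac1{2N}\,\E\|\bX^\top(\Th-\Ts)\bX\|_{F,\Omega}^2
\le\frac{C_1}{\Lm}\,\frac{\psi(k,r)}N .
\]
\end{corollary}

For the Frobenius risk, let $\Th_s$ minimise the criterion \eqref{eq:est} among
matrices of block size at most $s$, so that $\Th_d=\Th$. Let $\Th_{k,r}$
maximise the likelihood over $\cP_{k,r}(M)$.

\begin{corollary}\label{cor:frob}
Under the conditions of Theorem~\ref{thm:main}, if $k\le s\le d$ and
$\Delta_{k+s}<1$, then
\[
\sup_{\Ts\in\cP_{k,r}(M)}\E\|\Th_s-\Ts\|_F^2
\le\frac{22\,c}{\Lm(1-\Delta_{k+s})}\,\frac{\psi(k,r)}N .
\]
If $\Delta_{2k}<1$, then $\Th_{k,r}$ satisfies the same bound with $s=k$ and
$c=1/\Lm$.
\end{corollary}

\begin{remark}\label{rem:2k}
The second assertion recovers Theorem~13 of \citet{BB18}. Their Corollary~12
states the first with $\Delta_{2k}$ for the unrestricted estimator $\Th$.
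However, the block size of $\Th$ may exceed $k$, and the condition
$\Delta_{2k}<1$ alone does not make $\Th$ consistent in Frobenius norm. An
example is given in Section~\ref{app:ex}.
\end{remark}

\subsection{Information-theoretic lower bounds}\label{sec:low}

For completeness we include a version of \citet[Theorem~17]{BB18}. With
Corollary~\ref{cor:frob}, it shows that $\psi(k,r)/N$ is the minimax rate as
soon as $N\ge k^2\psi(k,r)/M^2$.

\begin{theorem}\label{thm:low}
For all $1\le r\le k\le d$ and every estimator $\tilde\Theta$,
\[
\sup_{\Ts\in\cP_{k,r}(M)}\E\|\tilde\Theta-\Ts\|_F^2
\ge\frac1{2400}\min\Big\{\frac{\psi(k,r)}{(1+\Delta_{2k})N},\
\frac{M^2}{k^2}\Big\}.
\]
\end{theorem}

The second term is implicit in the original proof, whose test matrices must lie
in $\cP_{k,r}(M)$. Some such term is necessary, since the zero estimator has
risk at most $M^2$.

\section{Concluding remarks}

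Apart from its boundedness, the design enters the proof of
Theorem~\ref{thm:main} through a single fact: composition with a linear map does
not raise the degree of a polynomial. This explains why no conditioning is
needed. It also shows that the theorem holds for arbitrary linear measurements
of $\Theta$, bounded as in Assumption~\ref{ass}. We have kept the factor
$1/\Lm$ of the original statement, which grows exponentially in $M$. The
computational lower bound of \citet[Section~3]{BB18} rests on a separate
reduction, which we have not revisited.

\appendix
\section{Proofs}

\subsection{Two properties of the likelihood}\label{app:lik}

Fix $\Ts\in\cP(M)$ and abbreviate $\KL(\Theta)=\KL(\fP_{\Ts},\fP_\Theta)$. For
$a=(i,j)\in\Omega$, put
\[
\eta_a=X_i^\top\Ts X_j,\qquad \pi_a=\sigma(\eta_a),\qquad \eps_a=Y_a-\pi_a,
\qquad v_a(\Theta)=X_i^\top(\Theta-\Ts)X_j .
\]
The log-likelihood ratio is affine in $Y$, with slope $v(\Theta)$ and mean
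$-\KL(\Theta)$. Thus
\begin{equation}\label{eq:lik}
\ell_Y(\Theta)-\ell_Y(\Ts)=\langle\eps,v(\Theta)\rangle-\KL(\Theta).
\end{equation}
Since $\xi'=\sigma$, we have
$\KL(\Theta)=\sum_a\big(\xi(\eta_a+v_a)-\xi(\eta_a)-\xi'(\eta_a)v_a\big)$. Now
$\xi''\ge\Lm$ on $[-M,M]$, and $\xi''\le1/4$ everywhere. Taylor's formula gives
\begin{equation}\label{eq:curv}
\frac\Lm2\|v(\Theta)\|^2\le\KL(\Theta)\le\frac18\|v(\Theta)\|^2,
\qquad\Theta\in\cPb(M),
\end{equation}
where only the left inequality uses Assumption~\ref{ass}.

\subsection{An exponential bound for quadratic images}\label{app:key}

\begin{lemma}\label{lem:key}
Let $T\subseteq[-\frac14,\frac14]^\Omega$ be a non-empty subset of the image of
a map $q:\Cx^m\to\Cx^\Omega$, $m\ge0$, whose coordinates are polynomials of
degree at most $2$. Then
\[
\E\sup_{w\in T}\exp\Big(2\langle\eps,w\rangle-\frac32\|w\|^2\Big)\le2^{m+1}.
\]
\end{lemma}

\begin{proof}
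Let $s_a=\sqrt{\pi_a(1-\pi_a)}$. For $0\le t\le N$, define two vectors indexed
by the subsets $A\subseteq\Omega$ of size $t$:
\[
\chi_t=\Big(\prod_{a\in A}\frac{\eps_a}{2s_a}\Big)_{|A|=t},\qquad
\phi_t(w)=\Big(\prod_{a\in A}2s_aw_a\Big)_{|A|=t}.
\]
The $\eps_a$ are independent and centred, with variances $s_a^2$, so
$\E[\chi_t\chi_t^\top]=4^{-t}I$.

The map $u\mapsto\phi_t(q(u))$ is a vector-valued polynomial of degree at most
$2t$ in $m$ variables. Its values lie in the complex span of its coefficients,
one for each of the $\binom{m+2t}{m}$ monomials. Real vectors that are
independent over $\R$ are independent over $\Cx$, so the real span of
$\phi_t(T)$ has dimension at most $\binom{m+2t}{m}$. Let $\Pi_t$ be the
orthogonal projection onto this span, and put $Z=\sum_t\|\Pi_t\chi_t\|^2$. By
the binomial series for $(1-\frac12)^{-m-1}$,
\[
\E Z=\sum_{t=0}^N4^{-t}\rank\Pi_t
\le\sum_{t\ge0}2^{-2t}\binom{m+2t}{m}
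\le\sum_{j\ge0}2^{-j}\binom{m+j}{m}=2^{m+1}.
\]

It remains to show that $Z$ dominates the supremum. For $w\in T$ we have
$\phi_t(w)=\Pi_t\phi_t(w)$. Expanding the product and applying the
Cauchy--Schwarz inequality,
\[
\prod_a(1+\eps_aw_a)^2=\Big(\sum_t\langle\Pi_t\chi_t,\phi_t(w)\rangle\Big)^2
\le Z\sum_t\|\phi_t(w)\|^2=Z\prod_a(1+4s_a^2w_a^2).
\]
For $x\ge-1/4$, differentiation shows that $x-\frac23x^2\le\log(1+x)\le x$. As
$|\eps_aw_a|\le1/4$, taking logarithms gives
\[
\log Z\ge2\langle\eps,w\rangle-\sum_a\Big(\frac43\eps_a^2+4s_a^2\Big)w_a^2 .
\]
Finally, $|\eps_a|$ equals $\pi_a$ or $1-\pi_a$. Hence
$s_a^2=|\eps_a|(1-|\eps_a|)$, and the coefficient of $w_a^2$ is
$4|\eps_a|-\frac83\eps_a^2=\frac32-\frac83\big(|\eps_a|-\frac34\big)^2\le\frac32$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

Define
\[
F(\Theta)=\Lm\Big(\ell_Y(\Theta)-\ell_Y(\Ts)+\frac14\KL(\Theta)\Big),\qquad
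W=\sup_{\Theta\in\cPb(M)}e^{F(\Theta)-\psi(\Theta)} .
\]
We first show that $\E W\le26$. For $\Theta\in\cPb(M)$, put
$w=\frac\Lm2v(\Theta)$. Then $|w_a|\le\Lm M\le1/4$ by Assumption~\ref{ass} and
\eqref{eq:LM}. By \eqref{eq:lik} and \eqref{eq:curv},
\[
F(\Theta)=2\langle\eps,w\rangle-\frac{3\Lm}4\KL(\Theta)
\le2\langle\eps,w\rangle-\frac32\|w\|^2 .
\]
Group the matrices of $\cPb(M)$ by their rank $R$ and their set $S$ of non-zero
rows, and let $K=|S|$. By the spectral theorem, each matrix of a group is
$\sum_{l=1}^R\lambda_lu_lu_l^\top=UU^\top$, where $U\in\Cx^{d\times R}$ has
columns $\sqrt{\lambda_l}\,u_l$ (imaginary when $\lambda_l<0$). The rows of $U$
outside $S$ vanish, so $w$ is a polynomial of degree at most $2$ in the
remaining $KR$ entries. By Lemma~\ref{lem:key}, the supremum of $e^{F}$ over the
group has expectation at most $2^{KR+1}$. We sum over the groups, starting with
the group $\{0\}$, and use $\binom dK\le(de/K)^K$, $2/e<3/4$ and $KR\ge K+R-1$:
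\[
\E W\le2+\sum_{1\le R\le K\le d}\binom dK\,2^{KR+1}e^{-\psi(K,R)}
\le2+2\sum_{K,R\ge1}\Big(\frac34\Big)^{K+R-1}=26 .
\]

By the definition of the estimator,
$\ell_Y(\Th)-\ell_Y(\Ts)\ge c\,\psi(\Th)-c\,\psi(\Ts)$. Substituting this in
$F(\Th)-\psi(\Th)\le\log W$, we obtain
\begin{equation}\label{eq:basic}
\frac14\KL(\Th)+\Big(c-\frac1\Lm\Big)\psi(\Th)
\le c\,\psi(\Ts)+\frac{\log W}{\Lm}.
\end{equation}
The second term on the left is non-negative, so Markov's inequality for $W$
gives \eqref{eq:tail}. By Jensen's inequality, $\E\log W\le\log26<7/2$. As
$1/\Lm\le c$ and $\psi(k,r)\ge2$, we conclude that for $\Ts\in\cP_{k,r}(M)$,
\[
\E\,\KL(\Th)\le4c\,\psi(k,r)+14/\Lm\le11c\,\psi(k,r).
\]
This is \eqref{eq:main}. \qed

\subsection{Proof of Remark~\ref{rem:const} and of
Corollaries~\ref{cor:pred} and~\ref{cor:frob}}

For Remark~\ref{rem:const}, take instead $w=\frac\Lm4v(\Theta)$ and
$F(\Theta)=\frac\Lm2\big(\ell_Y(\Theta)-\ell_Y(\Ts)+\frac58\KL(\Theta)\big)$.
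Again $F(\Theta)\le2\langle\eps,w\rangle-\frac32\|w\|^2$, so $\E W\le26$. For
$c\ge4/\Lm$, the last step now gives
$\frac58\E\,\KL(\Th)\le c\,\psi(k,r)+7/\Lm\le\frac{15}8c\,\psi(k,r)$.

Corollary~\ref{cor:pred} follows from \eqref{eq:main} and \eqref{eq:curv}.

For Corollary~\ref{cor:frob}, return to $F$ and $W$ of Section~\ref{app:main}.
Since $k\le s$, the criterion is no larger at $\Th_s$ than at $\Ts$, so
\eqref{eq:main} holds for $\Th_s$. Next, $\ell_Y(\Th_{k,r})\ge\ell_Y(\Ts)$ and
$\psi(\Th_{k,r})\le\psi(k,r)$, whence
$\frac\Lm4\KL(\Th_{k,r})\le\psi(k,r)+\log W$. Thus \eqref{eq:main} holds for
$\Th_{k,r}$ with $C_1=11/\Lm$. Finally, if $\Theta\in\cPb(M)$ has block size at
most $s$, then $\Theta-\Ts$ has block size at most $k+s$, and \eqref{eq:curv}
gives $\KL(\Theta)\ge\frac\Lm2N(1-\Delta_{k+s})\|\Theta-\Ts\|_F^2$. \qed

\subsection{Proof of Theorem~\ref{thm:low}}

We first construct $J\ge3$ matrices $B_1,\dots,B_J\in\fS^d$, with
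$\log J\ge\psi(k,r)/30$. They have block size at most $k$, rank at most $r$,
Frobenius norm at most $1$, and mutual distances at least $1/2$.

\emph{1. The case $r>\log(de/k)$.} Here $r\ge2$. Consider the symmetric matrices
supported on $[k]\times[k]$ whose non-zero entries lie in the first
$\lfloor r/2\rfloor$ rows or columns. They have rank at most $r$ and form a
linear space of dimension $D\ge\max\{2,kr/6\}$. By comparison of volumes, a
maximal $\frac12$-separated subset of its unit ball has $J\ge2^D$ elements. So
$J\ge4$ and $\log J\ge kr/15\ge\psi(k,r)/30$.

\emph{2. The case $r\le\log(de/k)$.} Fix $k$ disjoint sets of
$\lfloor d/k\rfloor$ coordinates, and put $x=2\lfloor d/k\rfloor$. Let
$\mathcal U$ consist of the vectors with one entry $\pm k^{-1/2}$ in each set
and zeros elsewhere. For fixed $u\in\mathcal U$ and uniform $u'\in\mathcal U$,
the variable $k\langle u,u'\rangle$ is a sum of $k$ independent terms, equal to
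$1$ or $-1$ with probability $1/x$ each and to $0$ otherwise. By symmetry and
Markov's inequality for $x^{k\langle u,u'\rangle}$,
\[
\fP\big(|\langle u,u'\rangle|>1/2\big)
\le2x^{-k/2}\big(1+(1-1/x)^2\big)^k\le2x^{-k/6}.
\]
Here $1+(1-1/x)^2\le x^{1/3}$ is checked directly for $x=2,4,6$, and is clear
for $x\ge8$. A maximal subset of $\mathcal U$ with pairwise
$|\langle u,u'\rangle|\le1/2$ thus has at least $x^{k/6}/2$ elements. Take the
matrices $\pm uu^\top$ for $u$ in this subset, together with $0$. They are
$1$-separated, and $J\ge\max\{3,x^{k/6}\}$. As $x\ge\max\{2,d/k\}$, we have
$\log(de/k)\le\frac52\log x$. So
$\log J\ge k\log(de/k)/15\ge\psi(k,r)/30$.

Now set $\rho^2=\min\{\log J/((1+\Delta_{2k})N),\,M^2/(4k^2)\}$. Then
$\|\rho B_j\|_{1,1}\le k\rho<M$, so $\rho B_j\in\cP_{k,r}(M)$. By
\eqref{eq:curv}, $\KL(\fP_{\rho B_j},\fP_0)\le\frac18\log J$. We use Fano's
inequality \citep[see][Section~2.7.1]{Tsy09} in the following form: for
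probability measures $P_1,\dots,P_J,Q$ and any test $\hat\jmath$,
\[
\max_jP_j(\hat\jmath\ne j)\ge1-\frac{\max_j\KL(P_j,Q)+\log2}{\log J}.
\]
With $P_j=\fP_{\rho B_j}$ and $Q=\fP_0$, the right-hand side is at least
$1-\frac18-\frac{\log2}{\log3}>\frac15$. Let $\hat\jmath$ select a matrix
$\rho B_j$ nearest to $\tilde\Theta$. When this test errs, $\tilde\Theta$ is at
distance at least $\rho/4$ from the truth. The maximal risk is therefore at
least $\rho^2/80$, which gives the claim. \qed

\subsection{The example of Remark~\ref{rem:2k}}\label{app:ex}

Fix $M$ and $c>1/\Lm$, and let $d=2k+1$. Take $\Ts=\alpha I_k\oplus0$ and
$\Theta'=0\oplus\alpha\mathbf 1\mathbf 1^\top$, where $\mathbf 1\in\R^{k+1}$ is
the vector of ones and $\alpha>0$ is small enough for both to lie in $\cP(M)$.
Put $B=\Ts-\Theta'$.

Suppose that $C\in\fS^d$ satisfies $x^\top Cy=0$ for all unit vectors $x,y$ with
$x^\top By=0$. Then $Cy$ is a multiple of $By$ for every $y$, so $C$ is a
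multiple of $B$. Finitely many of these linear conditions already force this
conclusion. Use the corresponding pairs $(x,y)$ as the features of disjoint
observed couples. Assumption~\ref{ass} holds, since the features are unit
vectors. Also $\Delta_{2k}<1$, by compactness, because $|x^\top Cy|\le\|C\|_F$
and $B$ has block size $2k+1$. Replicating the design makes $N$ arbitrarily
large and leaves $\Delta_{2k}$ unchanged.

For this design $\fP_{\Ts}=\fP_{\Theta'}$. We may therefore apply
\eqref{eq:basic} with $\Theta'$ as the truth. As $\psi(\Theta')\le3(k+1)$, this
gives $\E\,\psi(\Th)\le C'k$, where $C'$ depends only on $c$ and $M$. But a
matrix at distance less than $\alpha$ from $\Ts$ has rank at least $k$, and so
has $\psi\ge k^2$. For $k\ge2C'$, Markov's inequality yields
$\E\|\Th-\Ts\|_F^2\ge\alpha^2/2$, however large $N$ is.

\end{document}
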